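\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sfin}{\square^{\mathit{fin}}_{\lambda,D}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\ini}{\sqsubseteq}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Finite Squares at Regular Cardinals:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kennedy, Shelah and V\"a\"an\"anen proved in $ZFC$ that the finite square
principle $\sfin$ holds for every doubly$^+$ regular filter $D$ on an
uncountable regular cardinal $\lambda$. Their proof combines two theorems on
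transfinite Ehrenfeucht--Fra\"\i ss\'e games with a model theoretic
characterization of $\sfin$. In this paper we define the witnessing sets
directly. The proof is short and uses only basic facts about ordinals. It also
gives more: $\sfin$ holds for every doubly regular filter on every infinite
regular cardinal.
\end{abstract}

\section{Introduction}\label{intro}

The following principle, about a filter $D$ on an infinite cardinal $\lambda$,
comes from the work of Kennedy and Shelah on regular reduced products
\cite{KS1,KS2}. We use the formulation of \cite{KSV}.

\begin{description}
\item[$\sfin$:] There are finite sets $C^\xi_\alpha$ and natural numbers
$n_\xi$ ($\alpha<\lambda^+$, $\xi<\lambda$) satisfying, for all $\alpha$ and
$\xi$:
\begin{description}
\item[(i)] $C^\xi_\alpha\subseteq\alpha+1$.
\item[(ii)] $\{\zeta<\lambda:B\subseteq C^\zeta_\alpha\}\in D$ for every finite
$B\subseteq\alpha+1$.
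\item[(iii)] $C^\xi_\beta=C^\xi_\alpha\cap(\beta+1)$ for every
$\beta\in C^\xi_\alpha$.
\item[(iv)] $|C^\xi_\alpha|<n_\xi$.
\end{description}
\end{description}

Its interest lies in model theory. By \cite[Theorem 4]{KS2}, if $D$ is a regular
filter, then $\sfin$ is equivalent to:
\begin{description}
\item[(EF)] Whenever $\mm_\xi\equiv\mn_\xi$, $\xi<\lambda$, are models in a
vocabulary of size $\le\lambda$, the second player has a winning strategy in the
Ehrenfeucht--Fra\"\i ss\'e game of length $\lambda^+$ on $\prod_\xi\mm_\xi/D$ and
$\prod_\xi\mn_\xi/D$.
\end{description}
By the same theorem, if $D$ is a regular ultrafilter, then $\sfin$ is also
equivalent to:
\begin{description}
\item[(U)] $\mm^\lambda/D$ is $\lambda^{++}$-universal for every model $\mm$ in a
vocabulary of size $\le\lambda$.
\end{description}
These properties are the subject of Open Problems 18 and 19 of Chang and Keisler
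\cite{CK}.

If $\lambda^{<\lambda}=\lambda$, then every regular filter on $\lambda$ satisfies
$\sfin$ \cite{KS1}. On the other hand, many singular cardinals above a strongly
compact cardinal carry regular ultrafilters for which it fails \cite{KSV0}. The
main theorem of Kennedy, Shelah and V\"a\"an\"anen \cite[Theorem 5]{KSV} is a
positive result that needs no cardinal arithmetic: {\em if $\lambda>\aleph_0$ is
regular and $D$ is a doubly$^+$ regular filter on $\lambda$, then $\sfin$ holds.}

Their proof, the only earlier one we know of, has three steps. A theorem of
Shelah \cite[VI.1.8]{Sh} provides winning strategies in games of length $\lambda$
on regular reduced products. Next, \cite[Theorem 1]{KSV} combines these along the
club filter into a strategy in a game of length $\lambda^+$, which gives (EF).
Finally, the sets $C^\xi_\alpha$ are recovered from (EF) by
\cite[Theorem 4]{KS2}, whose proof applies compactness to a model built from a
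family of finite structures.

In this paper we dispense with all three steps. A short recursion gives sets of
size $<\lambda$ that cohere eventually, and the $C^\xi_\alpha$ are defined from
these by one formula. No games, models or club sets are involved, and no earlier
result is used. The proof needs only that $D$ is doubly regular. (The prose of
\cite[Sections 3 and 6]{KSV} mentions the result in this generality, but the
theorem is stated and proved there only for doubly$^+$ regular filters.)

Both ingredients have precedents. Coherent sets of small size occur in Shelah's
principle $\square^{b^*}_\lambda$ \cite{Sh269}, and sets that cohere on a club
underlie \cite[Theorem 1 and Remark 2]{KSV}. The statement of our
Lemma~\ref{coh} is not new: it follows from the properties of Todorcevic's
function $\rho$ \cite{T}, as explained in Remark~\ref{rho}. Finite coherent sets
are extracted from $\square^{b^*}_\lambda$ in \cite[Lemma 4]{KS1}, with the help
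of equivalence relations and isomorphisms supplied by that principle. Letting a
regular family select finitely many positions at each coordinate is the idea
behind Shelah's theorem on games quoted above. What we add is the observation
that this selection can be applied to the coherent sets themselves, with order
types as the positions.

Section~\ref{sets} constructs the eventually coherent sets. Section~\ref{main}
recalls the definition of double regularity and proves the theorem.
Section~\ref{end} contains two remarks on the proof.

\section{Eventually coherent sets}\label{sets}

From now on $\lambda$ is an infinite regular cardinal, and ``for all large $i$''
means ``for all but boundedly many $i<\lambda$''.

For sets of ordinals, write $X\ini Y$ if $X$ is an initial segment of $Y$,
possibly equal to $Y$. Call $X$ and $Y$ {\em comparable} if $X\ini Y$ or
$Y\ini X$. In a family of pairwise comparable sets, each member is an initial
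segment of the union.

\begin{lemma}\label{coh}
There are sets of ordinals $X^i_\alpha$ ($\alpha<\lambda^+$, $i<\lambda$) such
that:
\begin{description}
\item[(a)] $\max X^i_\alpha=\alpha$ and $|X^i_\alpha|<\lambda$.
\item[(b)] If $\beta\le\alpha$, then $X^i_\beta\ini X^i_\alpha$ for all large
$i$.
\end{description}
\end{lemma}

\pf We use recursion on $\alpha$, starting with $X^i_0=\{0\}$. Given
$0<\alpha<\lambda^+$, list the ordinals below $\alpha$ as $\beta_j$, $j<\lambda$,
allowing repetitions. For $i<\lambda$ put
\begin{align*}
J_i&=\{j<i: X^i_{\beta_j}\mbox{ is comparable with }X^i_{\beta_k}
        \mbox{ for every }k<j\},\\
X^i_\alpha&=\{\alpha\}\cup\bigcup_{j\in J_i}X^i_{\beta_j}.
\end{align*}
Clause (a) holds by the induction hypothesis and the regularity of $\lambda$. The
sets $X^i_{\beta_j}$, $j\in J_i$, are pairwise comparable subsets of $\alpha$, so
each of them is an initial segment of $X^i_\alpha$. For (b) it therefore suffices
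to show that any fixed $j<\lambda$ belongs to $J_i$ for all large $i$. For each
$k<j$, the induction hypothesis gives $i_k<\lambda$ such that $X^i_{\beta_j}$ and
$X^i_{\beta_k}$ are comparable whenever $i>i_k$. Thus $j\in J_i$ as soon as $i$
exceeds both $j$ and $\sup_{k<j}i_k$, and this supremum is below $\lambda$ by
regularity. \eop

\begin{remark}\label{rho}\rm
Todorcevic's function $\rho:[\lambda^+]^2\to\lambda$ is subadditive and locally
small (\cite[Lemmas 9.1.1 and 9.1.2]{T}; see also \cite[Section 3]{LR}). Hence
the sets $\{\alpha\}\cup\{\beta<\alpha:\rho(\beta,\alpha)\le i\}$ also satisfy
(a) and (b). The recursion above gives what we need without walks on ordinals.
\end{remark}

\section{Doubly regular filters}\label{main}

A filter on a set of size $\lambda$ is {\em regular} if it has members $A_\tau$,
$\tau<\lambda$, such that each point lies in $A_\tau$ for only finitely many
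$\tau$. The following notions are those of \cite[Definition 3]{KSV}.

\begin{definition}\label{dr}
A filter $D$ on $\lambda$ is {\em doubly regular} if one can choose, for
$i<\lambda$, pairwise disjoint sets $u_i\subseteq\lambda$ of size $\lambda$ and
regular filters $D_i$ on $u_i$, so that $D$ contains every $A\subseteq\lambda$
with
$$A\cap u_i\in D_i\mbox{ for all large }i.$$
For $\lambda>\aleph_0$, it is {\em doubly$^+$ regular} if the choice can be made
so that $D$ contains every $A\subseteq\lambda$ with $A\cap u_i\in D_i$ for all
$i$ in some club of $\lambda$.
\end{definition}

We note two immediate facts, also recorded in \cite{KSV}.

\begin{observation}\label{obs}\rm
\begin{enumerate}
\item Doubly$^+$ regular filters are doubly regular, because every nonempty final
segment of $\lambda$ is a club.
\item Doubly regular filters are regular. If $A^i_\tau$, $\tau<\lambda$, witness
the regularity of $D_i$, then $\bigcup_{i<\lambda}A^i_\tau$, $\tau<\lambda$,
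witness that of $D$.
\end{enumerate}
\end{observation}

\begin{theorem}\label{thm}
Every doubly regular filter $D$ on an infinite regular cardinal $\lambda$
satisfies $\sfin$. In particular, so does every doubly$^+$ regular filter on a
regular $\lambda>\aleph_0$.
\end{theorem}

\pf Take $u_i$ and $D_i$ from Definition~\ref{dr}, sets $A^i_\tau\in D_i$,
$\tau<\lambda$, witnessing the regularity of $D_i$, and sets $X^i_\alpha$ from
Lemma~\ref{coh}. By (a), each order type $\otp(X^i_\alpha)$ is below $\lambda$.
For $\xi\in u_i$, let $w_\xi$ be the finite set
$\{\tau<\lambda:\xi\in A^i_\tau\}$, let $n_\xi=|w_\xi|+1$, and define
\begin{equation}\label{C}
C^\xi_\alpha=\{\beta\le\alpha:\ X^i_\beta\ini X^i_\alpha\ \mbox{ and }\
\otp(X^i_\beta)\in w_\xi\}.
\end{equation}
If $\xi$ lies in no $u_i$, let $C^\xi_\alpha=\emptyset$ and $n_\xi=1$. Clause (i)
of $\sfin$ is immediate, and (iii) and (iv) need checking only when $\xi$ lies in
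some $u_i$.

\medskip\noindent{\bf Clause (ii).} Let $\beta\le\alpha$. For all large $i$ we
have $X^i_\beta\ini X^i_\alpha$, and for these $i$,
$$\{\xi<\lambda:\beta\in C^\xi_\alpha\}\cap u_i=A^i_{\otp(X^i_\beta)}\in D_i.$$
So $\{\xi<\lambda:\beta\in C^\xi_\alpha\}\in D$ by double regularity. For a
finite $B\subseteq\alpha+1$, intersect these sets over $\beta\in B$.

\medskip\noindent{\bf Clause (iii).} Let $\xi\in u_i$ and
$\beta\in C^\xi_\alpha$, so that $X^i_\beta=X^i_\alpha\cap(\beta+1)$ by (a). If
$\gamma\le\beta$, then $X^i_\gamma\subseteq\beta+1$, and therefore
$$X^i_\gamma\ini X^i_\alpha\iff X^i_\gamma\ini X^i_\beta.$$
The other condition in (\ref{C}), $\otp(X^i_\gamma)\in w_\xi$, is the same for
$\alpha$ and for $\beta$. Hence $\gamma\in C^\xi_\alpha$ if and only if
$\gamma\in C^\xi_\beta$.

\medskip\noindent{\bf Clause (iv).} Let $\xi\in u_i$. The sets $X^i_\beta$,
$\beta\in C^\xi_\alpha$, are initial segments of $X^i_\alpha$ with distinct
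maxima, so they have distinct order types. These order types all lie in $w_\xi$.
Hence $|C^\xi_\alpha|\le|w_\xi|<n_\xi$. \eop

The model theoretic consequences now follow as in \cite{KSV}, from
Observation~\ref{obs}(2) and the theorem of \cite{KS2} stated in
Section~\ref{intro}.

\begin{corollary}
If $D$ is a doubly regular filter on an infinite regular cardinal $\lambda$, then
{\rm (EF)} holds. If $D$ is moreover an ultrafilter, then {\rm (U)} holds.
\end{corollary}

\section{Concluding remarks}\label{end}

For a doubly$^+$ regular filter on $\lambda>\aleph_0$, even the recursion can be
avoided. In that case the proof of Theorem~\ref{thm} needs
$X^i_\beta\ini X^i_\alpha$ only for a club of $i$, and continuous chains like
those in the proof of \cite[Theorem 1]{KSV} provide this. Fix surjections
$e_\alpha:\lambda\to\alpha+1$ and let
$$X^i_\alpha=\{\alpha\}\cup\{e_\alpha(j):j<i\}.$$
For $\beta\le\alpha$, the sets $X^i_\beta$ and the sets $X^i_\alpha\cap(\beta+1)$,
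$i<\lambda$, form two continuous increasing chains of sets of size $<\lambda$,
each with union $\beta+1$. The set of $i$ at which they agree is closed by
continuity. It is unbounded because, by regularity, each member of either chain is
contained in a later member of the other, and alternating $\omega$ times leads to
a point of agreement. So (\ref{C}) defines witnesses for $\sfin$ explicitly from
the maps $e_\alpha$ and the sets $A^i_\tau$.

The proof also shows why two layers of regularity are useful. The index $i$ is
taken large to secure coherence, and then $D_i$ captures the ordinal
$\otp(X^i_\beta)$, which may vary with $i$. A general regular filter need not
allow these two successive choices. The argument therefore does not decide
Conjecture 1 of \cite{KSV}, that $\sfin$ can consistently fail for a regular
filter, generated by $\lambda$ sets, on an uncountable regular $\lambda$.

\end{document}
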